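\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.35cm]{geometry}
\usepackage{enumitem,xcolor,hyperref}
\hypersetup{colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of Kalton's property $Q$\\ for Bourgain--Pisier spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

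\begin{abstract}
We give a short, self-contained proof of the theorem of Su\'arez de la
Fuente that the Bourgain--Pisier $\mathcal L_\infty$-space over a separable
space with Kalton's property $Q$ again has property $Q$ when the parameter
$\eta$ of the construction is small. The proof is an induction on the
length of the tuples. We remove the last coordinate by passing to an almost
minimizer of its metric type, and the Lipschitz constant drops in proportion
to the distance moved. This widens the range of the parameter from
$\eta<(3-\sqrt5)/4$ to $\eta<1/2$ and lowers the constants. It also shows
that asymptotic gain $AG_\alpha$ with $\alpha>1$ implies property $Q$
without any separation hypothesis.
\end{abstract}
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Property $Q$ is the invariant with which Kalton \cite{K} showed that $c_0$
embeds neither coarsely nor uniformly into a reflexive space. It concerns
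maps on $k$-tuples of integers that vary little between interlaced tuples.
It asks that such a map vary little altogether once the integers have been
thinned out, with a loss that does not depend on $k$.

For an infinite set $L\subset\N$, let $[L]^k$ consist of the tuples
$s=(s_1,\ldots,s_k)$ in $L$ with $s_1<\cdots<s_k$. We say that $s$
\emph{interlaces} $t$ if
\[
 s_1\le t_1\le s_2\le t_2\le\cdots\le s_k\le t_k;
\]
the case $s=t$ is allowed. Joining two distinct tuples whenever one
interlaces the other gives a connected graph, and Lipschitz constants refer
to its path metric. Following \cite{BSZ}, a Banach space $Z$ has
\emph{property $Q$} if there is $C<\infty$ such that each Lipschitz map
$f:[\N]^k\to Z$, for any $k\ge1$, satisfies
\[
 \diam f([M]^k)\le C\Lip(f)\qquad\text{for some infinite }M\subset\N.
\]
The infimum of these constants is denoted by $Q_Z$. Kalton proved that
$Q_Z\le2$ for every reflexive $Z$ \cite[Theorem~4.1]{K}, whereas $c_0$
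fails property $Q$.

The space $c_0$ is the basic example of an $\mathcal L_\infty$-space, but
Bourgain and Delbaen \cite{BD} found infinite-dimensional
$\mathcal L_\infty$-spaces containing no linear copy of it. Bourgain and
Pisier \cite{BP} then embedded every separable space $X$ in a separable
$\mathcal L_\infty$-space $\mathcal L_\infty(X)$ whose quotient by $X$ has
the Schur and Radon--Nikod\'ym properties. Their construction depends on a
parameter $0<\eta<1$, and L\'opez-Abad \cite{LA} extended it to arbitrary
densities. Su\'arez de la Fuente recently used it to obtain the first
infinite-dimensional $\mathcal L_\infty$-spaces known to have property $Q$.

\begin{theorem}[{Su\'arez de la Fuente \cite[Theorem~7.6]{S}}]\label{thm:S}
Let $0<\eta<(3-\sqrt5)/4$ and $\lambda_\eta=1-6\eta+4\eta^2$. For every
separable Banach space $X$ with property $Q$,
\[
 Q_{\mathcal L_\infty(X)}\le Q_X+\frac{2(Q_X+1)}{\lambda_\eta},
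\]
and the unit ball of $c_0$ does not embed uniformly into
$\mathcal L_\infty(X)$. For reflexive $X$ one has
$Q_{\mathcal L_\infty(X)}\le8/\lambda_\eta$.
\end{theorem}

The purpose of this note is to give a short proof of this theorem. The proof
yields somewhat more: \emph{for every $0<\eta<1/2$,}
\begin{equation}\label{eq:main}
 Q_{\mathcal L_\infty(X)/X}\le\frac1{1-2\eta},
 \qquad
 Q_{\mathcal L_\infty(X)}\le Q_X+\frac{Q_X+1}{1-2\eta}.
\end{equation}

Both proofs start from the same inequality. The quotient
$\mathcal L_\infty(X)/X$ lies in a space $Z$ with an increasing sequence of
finite-dimensional subspaces $E_N$, with dense union, such that
\begin{equation}\label{eq:AG}\tag{$AG_\alpha$}
 \|x-z\|+\|x-w\|\ge\|z-w\|+\alpha\dist(x,E_N)
 \qquad(x\in Z,\ z,w\in E_N),
\end{equation}
where $\alpha=2(1-\eta)$. In \cite[Sections~4--6]{S}, a descent through the
spaces $E_N$ and a diagonal extraction produce a special centre for each
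metric type $\Phi(z)=\lim_n\|x_n-z\|$. These centres satisfy a separation
estimate, which permits the joint extraction of a tree of increments and a
sequence of subspaces. A second use of \eqref{eq:AG} then adds up the $2k$
increments along two interlaced branches.

We replace these steps by two observations. Put $\theta=\alpha-1$, which is
$1-2\eta$ in our case. The first is that the centre does not have to be
constructed. Letting $x$ run through the sequence $(x_n)$ in \eqref{eq:AG}
shows that \emph{every} almost minimizer $v$ of $\Phi$ satisfies, up to a
small error,
\begin{equation}\label{eq:intro-centre}
 \Phi(z)\ge\|z-v\|+\theta\,\Phi(v)\qquad(z\in Z).
\end{equation}
The second is that \eqref{eq:intro-centre} already implies concentration.
Given $f$ on $k$-tuples, let $g(s)$ be such a point for the sequence
$(f(s,n))_n$. By Ramsey's theorem we may suppose that all the distances
$\|f(s,n)-g(s)\|$ are close to one number $r$. Two applications of
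\eqref{eq:intro-centre} give, again up to a small error,
\[
 \boxed{\Lip(g)\le\Lip(f)-2\theta r.}
\]
Moving the values by $r$ thus uses up $2\theta r$ of the Lipschitz constant.
After $k$ steps a single point remains, and the total distance moved is at
most $\Lip(f)/(2\theta)$, up to the errors.

\medskip
\noindent\emph{Origin of the ideas.}
Inequality \eqref{eq:AG} is a case of an estimate that goes back to Bourgain
and Pisier; see \cite{D} and \cite[Lemma~1(b)]{LA}. We prove directly the
case that we need. Its relevance to property $Q$ was discovered in \cite{S}.
From that paper we also take the use of centres of the sequences
$(f(s,n))_n$, the form of \eqref{eq:intro-centre} (compare
\cite[Lemma~4.3]{S}), the stabilization of distances by Ramsey's theorem,
and the three-space argument leading from the quotient to the whole space.
Removing one coordinate at a time, with weak limits in place of centres, is
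the method of Kalton \cite{K} and of Kalton and Randrianarivony \cite{KR}.
Our contribution is the pair of observations above.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:chains} recalls
the Bourgain--Pisier construction and proves \eqref{eq:AG}.
Section~\ref{sec:centres} contains the two observations, and
Section~\ref{sec:main} deduces \eqref{eq:main} and Theorem~\ref{thm:S}.

\section{Preliminaries: metric types and interlacing graphs}
\label{sec:prelim}

\noindent\textbf{Notation.}
The closed unit ball of $Z$ is $B_Z$. A Banach space is
$\mathcal L_{\infty,\lambda}$ if each of its finite-dimensional subspaces
lies in a subspace $\lambda$-isomorphic to some $\ell_\infty^m$. It is
$\mathcal L_\infty$ if this holds for some $\lambda$.

\medskip
\noindent\textbf{Metric types.}
A bounded sequence $(x_n)$ in $Z$ \emph{defines the type} $\Phi$ if
$\Phi(z)=\lim_n\|x_n-z\|$ exists for every $z\in Z$; the notion is due to
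Krivine and Maurey \cite{KM}. A type is $1$-Lipschitz and does not change on
passing to a subsequence. If $Z$ is separable, any countably many bounded
sequences define types along a common subsequence of indices. Indeed, a
diagonal argument gives the limits for $z$ in a countable dense set, and
hence for all $z$.

\medskip
\noindent\textbf{Interlacing graphs.}
We write $(s,n)$ for the tuple $s$ followed by an integer $n$ larger than
its entries. The set $[L]^0$ consists of the empty tuple, which interlaces
itself. For $k\ge1$ the graph $[L]^k$ is isomorphic to $[\N]^k$, and
$\Lip(f)$ is the supremum of $\|f(s)-f(t)\|$ over the pairs in which $s$
interlaces $t$. We use Ramsey's theorem in the following form: given a
bounded real function on $[L]^k$ and $\delta>0$, there is an infinite
$M\subset L$ such that the function varies by at most $\delta$ on $[M]^k$.

\section{Admissible chains and asymptotic gain}
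\label{sec:chains}

\subsection{Admissibility and the Bourgain--Pisier construction}
\label{subsec:BP}
Fix $0<\eta<1$. Let $B$ and $E$ be Banach spaces, $T\subset B$ a closed
subspace, and $u:T\to E$ an operator with $\|u\|\le\eta$. The push-out
\[
 E'=(B\oplus_1E)\big/\{(a,-ua):a\in T\}
\]
contains $E$ isometrically as the set of classes of the pairs $(0,e)$.
An inclusion $E\subset E'$ of this form, up to isometry, is called
\emph{$\eta$-admissible}. Write $\tilde ub$ for the class of $(b,0)$. By the
definition of the quotient norm, $\|\tilde u\|\le1$ and
\begin{equation}\label{eq:P1}
 \|x\|=\inf\{\|e\|+\|b\|:\ x=e+\tilde ub,\ e\in E,\ b\in B\}
 \qquad(x\in E').
\end{equation}
Moreover, $\tilde ub\in E$ exactly when $b\in T$, and then $\tilde ub=ub$.
Hence
\begin{equation}\label{eq:P2}
 \tilde ub\in E\quad\Longrightarrow\quad\|\tilde ub\|\le\eta\|b\|.
\end{equation}

\begin{definition}[Admissible chains]
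An \emph{$\eta$-admissible chain over $X$} is a sequence of Banach spaces
$X=\cE_0\subset\cE_1\subset\cdots$ in which each inclusion
$\cE_N\subset\cE_{N+1}$ is $\eta$-admissible and has finite codimension.
Its \emph{limit} $\cE$ is the completion of $\bigcup_N\cE_N$.
\end{definition}

We recall how such a chain produces an $\mathcal L_\infty$-space \cite{BP}.
Let $(d_N)_{N\ge0}$ be dense in $X$, let $\lambda>1/\eta$, and start from
$\cE_0=X$ and $G_0=\{0\}$. Given $\cE_N$ and a finite-dimensional
$G_N\subset\cE_N$, let $F$ be the span of $G_N$ and $d_N$. Since $F$ embeds
into some $\ell_\infty^m$ with distortion at most $\lambda\eta$, there are
a subspace $T\subset\ell_\infty^m$ and a linear bijection $u:T\to F$ with
$\|a\|/\lambda\le\|ua\|\le\eta\|a\|$. Let $\cE_{N+1}$ be the push-out with
$B=\ell_\infty^m$ and $E=\cE_N$, and put $G_{N+1}=\tilde u(\ell_\infty^m)$.
Then $G_{N+1}\supset F$ and
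\[
 \|b\|\ge\|\tilde ub\|=\inf_{a\in T}\bigl(\|b-a\|+\|ua\|\bigr)
 \ge\|b\|/\lambda\qquad(b\in\ell_\infty^m).
\]
Thus the $G_N$ increase, and each is $\lambda$-isomorphic to some
$\ell_\infty^m$. The separable space
$\mathcal L_\infty(X)=\overline{\bigcup_NG_N}$ is therefore
$\mathcal L_{\infty,\lambda'}$ for every $\lambda'>\lambda$, and
\begin{equation}\label{eq:between}
 X\subset\mathcal L_\infty(X)\subset\cE.
\end{equation}

The space $\mathcal L_\infty(X)$ of \cite[Section~3.2]{S} is built from
L\'opez-Abad's variant \cite[Lemma~3.5]{LA} of this construction. It too is,
by definition, a closed subspace lying between $X$ and the limit of an
$\eta$-admissible chain over $X$. We use nothing beyond \eqref{eq:between},
so our results cover both versions.

\subsection{The gain inequality}

\begin{definition}[Asymptotic gain]
A Banach space $Z$ \emph{satisfies $AG_\alpha$} if it has finite-dimensional
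subspaces $E_0\subset E_1\subset\cdots$, with dense union, such that
\eqref{eq:AG} holds for every $N$.
\end{definition}

This is \cite[Definition~9.4]{S} after a change of variables. For example,
$\ell_1$ satisfies $AG_2$ with its coordinate subspaces.

\begin{lemma}[Gain in admissible chains]\label{lem:gain}
If $\cE$ is the limit of an $\eta$-admissible chain over $X$, then $\cE/X$
satisfies $AG_{2(1-\eta)}$.
\end{lemma}
\begin{proof}
Fix $N$ and $z,w\in\cE_N$. We first show that
\begin{equation}\label{eq:upstairs}
 \|z-w\|+2(1-\eta)\dist(x,\cE_N)\le\|x-z\|+\|x-w\|\qquad(x\in\cE).
\end{equation}
By density it suffices to treat $x\in\cE_P$, and we use induction on
$P\ge N$. The case $P=N$ is the triangle inequality. For $x\in\cE_{P+1}$,
take any representations
\[
 x-z=e_1+\tilde ub_1,\qquad w-x=e_2+\tilde ub_2\qquad(e_1,e_2\in\cE_P)
\]
as in \eqref{eq:P1}, and put $\beta=\|b_1\|+\|b_2\|$. The vector
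$c=\tilde u(b_1+b_2)=w-z-e_1-e_2$ lies in $\cE_P$, so $\|c\|\le\eta\beta$ by
\eqref{eq:P2}. Let
\[
 y=z+e_1+c/2=w-e_2-c/2\in\cE_P.
\]
Then $x-y=\tilde u(b_1-b_2)/2$ has norm at most $\beta/2$. Applying
\eqref{eq:upstairs} to $y$, we get
\[
 \|z-w\|+2(1-\eta)\dist(x,\cE_N)
 \le\|y-z\|+\|y-w\|+(1-\eta)\beta
 \le\|e_1\|+\|e_2\|+\beta.
\]
The infimum over the two representations gives \eqref{eq:upstairs} for $x$.

Now let $q:\cE\to\cE/X$ be the quotient map. The spaces $E_N=q(\cE_N)$ are
finite-dimensional and have dense union. The left side of
\eqref{eq:upstairs} is at least $\|qz-qw\|+2(1-\eta)\dist(qx,E_N)$. As $z$
and $w$ range over their cosets modulo $X$, which lie in $\cE_N$, this
quantity is unchanged, and the right side has infimum
$\|qx-qz\|+\|qx-qw\|$.
\end{proof}

\section{Centres and concentration}
\label{sec:centres}
Throughout this section $\theta>0$, and $Z$ is a Banach space satisfying
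$AG_{1+\theta}$. In particular, $Z$ is separable.

\subsection{Almost minimizers of a type}

\begin{lemma}[Almost minimizers are centres]\label{lem:centre}
Let $(x_n)$ define a type $\Phi$ on $Z$, and let $\delta>0$. Every $v\in Z$
with $\Phi(v)\le\inf\Phi+\delta/(1+\theta)$ satisfies
\[
 \Phi(z)\ge\|z-v\|+\theta\,\Phi(v)-\delta\qquad(z\in Z).
\]
\end{lemma}
\begin{proof}
Fix $N$, and let $e_n$ be a point of $E_N$ nearest to $x_n$. These points
are bounded, so along a subsequence they converge to some $e\in E_N$. Along
that subsequence, $\dist(x_n,E_N)\to\Phi(e)\ge\inf\Phi$. Putting $x=x_n$ in
\eqref{eq:AG} and passing to the limit gives
\[
 \Phi(z)+\Phi(w)\ge\|z-w\|+(1+\theta)\inf\Phi
\]
for $z,w\in E_N$. Since $N$ is arbitrary, this holds for all $z,w\in Z$ by
density. Take $w=v$ and use
$(1+\theta)\inf\Phi\ge(1+\theta)\Phi(v)-\delta$.
\end{proof}

\subsection{Removing the last coordinate}

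\begin{theorem}[Gain implies concentration]\label{thm:conc}
Let $k\ge0$, let $L\subset\N$ be infinite, and let $\ell\in\mathbb R$.
Suppose that $f:[L]^k\to Z$ satisfies
\begin{equation}\label{eq:hyp}
 \|f(s)-f(t)\|\le\ell\qquad\text{whenever $s$ interlaces $t$}.
\end{equation}
Then for every $\varepsilon>0$ there are $v\in Z$ and an infinite
$M\subset L$ such that
\[
 \|f(s)-v\|\le\frac{\ell}{2\theta}+\varepsilon\qquad(s\in[M]^k).
\]
Consequently, $Q_Z\le1/\theta$.
\end{theorem}
\begin{proof}
We use induction on $k$. If $k=0$, then \eqref{eq:hyp} says that $\ell\ge0$,
and we take $v=f(\varnothing)$. Let $k\ge1$, and define $\delta>0$ by
$(2+1/\theta)\delta=\varepsilon$.

\smallskip
\textbf{Step 1: choice of centres.}
For $s\in[L]^{k-1}$ and $m\le n$, the tuple $(s,m)$ interlaces $(s,n)$. So
each sequence $(f(s,n))_n$ has diameter at most $\ell$. After shrinking $L$,
we may assume that each of these countably many sequences defines a type
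\[
 \Phi_s(z)=\lim_{n\in L}\|f(s,n)-z\|.
\]
Lemma~\ref{lem:centre} provides points $g(s)\in Z$ with
\begin{equation}\label{eq:g}
 \Phi_s(z)\ge\|z-g(s)\|+\theta\,\Phi_s(g(s))-\delta\qquad(z\in Z).
\end{equation}
Taking $z=f(s,n)$ shows that $\|f(s,n)-g(s)\|\le\ell+\delta$. By Ramsey's
theorem we may shrink $L$ again, which does not change the types, so that
for some $r\ge0$
\begin{equation}\label{eq:r}
 r\le\|f(s,n)-g(s)\|\le r+\delta\qquad\bigl((s,n)\in[L]^k\bigr).
\end{equation}
In particular, $\Phi_s(g(s))\ge r$ for every $s\in[L]^{k-1}$.

\smallskip
\textbf{Step 2: the Lipschitz constant drops.}
Suppose that $s$ interlaces $t$ in $[L]^{k-1}$. If $m<n$ in $L$ exceed the
entries of $t$, then $(s,m)$ interlaces $(t,n)$, so
$\|f(s,m)-f(t,n)\|\le\ell$. Let $n\to\infty$ and use \eqref{eq:g} for $t$:
\[
 \ell\ge\Phi_t(f(s,m))\ge\|f(s,m)-g(t)\|+\theta r-\delta.
\]
Now let $m\to\infty$ and use \eqref{eq:g} for $s$:
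\[
 \ell\ge\Phi_s(g(t))+\theta r-\delta\ge\|g(s)-g(t)\|+2\theta r-2\delta.
\]
Thus $g:[L]^{k-1}\to Z$ satisfies \eqref{eq:hyp} with
$\ell-2\theta r+2\delta$ in place of $\ell$.

\smallskip
\textbf{Step 3: conclusion.}
Apply the induction hypothesis to $g$, with error $\delta$, to obtain $v$
and $M$. By \eqref{eq:r}, every $(s,n)\in[M]^k$ satisfies
\[
 \|f(s,n)-v\|\le(r+\delta)+\frac{\ell-2\theta r+2\delta}{2\theta}+\delta
 =\frac{\ell}{2\theta}+\varepsilon.
\]
This completes the induction.

For the last assertion take $\ell=\Lip(f)$, so that
$\diam f([M]^k)\le\ell/\theta+2\varepsilon$. If $\ell>0$, we may choose
$\varepsilon$ to be an arbitrarily small multiple of $\ell$. If $\ell=0$,
then $f$ is constant.
\end{proof}

\section{Bourgain--Pisier spaces have property $Q$}
\label{sec:main}
It remains to pass from the quotient to the whole space.

\begin{theorem}[Property $Q$ for admissible chains]\label{thm:main}
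Let $0<\eta<1/2$ and $\theta=1-2\eta$. Let $\cE$ be the limit of an
$\eta$-admissible chain over a Banach space $X$, and let $Y$ be a closed
subspace with $X\subset Y\subset\cE$. Then $Q_{Y/X}\le1/\theta$. If $X$ has
property $Q$, then so does $Y$, with
\[
 Q_Y\le Q_X+\frac{Q_X+1}{\theta},
\]
and $B_{c_0}$ does not embed uniformly into $Y$.
\end{theorem}
\begin{proof}
Since $2(1-\eta)=1+\theta$, Lemma~\ref{lem:gain} shows that
Theorem~\ref{thm:conc} applies to $\cE/X$. This space contains $Y/X$
isometrically, so $Q_{Y/X}\le1/\theta$.

Suppose that $X$ has property $Q$. We argue as in \cite[Theorem~7.5]{S}. Let
$f:[\N]^k\to Y$ have Lipschitz constant $\ell>0$, and fix $C>Q_X$ and
$R>\ell/(2\theta)$. Theorem~\ref{thm:conc}, applied to $f$ followed by the
quotient map, gives $v\in\cE$ and an infinite $L$ such that
$\dist(f(s)-v,X)<R$ on $[L]^k$. Choose $h(s)\in X$ with
\[
 \|f(s)-v-h(s)\|<R\qquad(s\in[L]^k).
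\]
Then $\Lip(h)\le\ell+2R$, so $\diam h([M]^k)\le C(\ell+2R)$ for some
infinite $M\subset L$. Hence
\[
 \diam f([M]^k)\le C(\ell+2R)+2R.
\]
As $C$ and $2R/\ell$ may be taken arbitrarily close to $Q_X$ and $1/\theta$,
the bound for $Q_Y$ follows.

The last assertion is Kalton's argument \cite{K}. Define
$F_k:[\N]^k\to B_{c_0}$ by $F_k(s)(j)=\frac1k\#\{i:s_i\ge j\}$. Then
$\Lip(F_k)\le1/k$, while $\|F_k(s)-F_k(t)\|=1$ whenever $s_k<t_1$. Let
$\varphi:B_{c_0}\to Y$ be uniformly continuous, so that
$\Lip(\varphi\circ F_k)\to0$. Property $Q$ of $Y$ gives points
$x_k,y_k\in B_{c_0}$ with $\|x_k-y_k\|=1$ and
$\|\varphi(x_k)-\varphi(y_k)\|\to0$. So $\varphi$ is not a uniform embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
By \eqref{eq:between} we may take $Y=\mathcal L_\infty(X)$ in
Theorem~\ref{thm:main}. This gives \eqref{eq:main} and the assertion about
$B_{c_0}$. For $0<\eta<(3-\sqrt5)/4$ we have
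$0<\lambda_\eta=\theta-4\eta(1-\eta)<\theta<1$, so \eqref{eq:main} implies
the stated bound. If $X$ is reflexive, Kalton's estimate $Q_X\le2$ gives
$Q_{\mathcal L_\infty(X)}\le2+3/\theta\le8/\lambda_\eta$.
\end{proof}

\begin{corollary}[$\mathcal L_\infty$-spaces with property $Q$]
For every $\lambda>2$, each separable Banach space with property $Q$ embeds
isometrically into a separable $\mathcal L_{\infty,\lambda}$-space with
property $Q$. In particular, there are separable infinite-dimensional
$\mathcal L_{\infty,\lambda}$-spaces with property $Q$.
\end{corollary}
\begin{proof}
Choose $\eta$ and $\lambda_0$ with $2<1/\eta<\lambda_0<\lambda$, carry out
the construction of Section~\ref{subsec:BP} with $\eta$ and $\lambda_0$, and
apply Theorem~\ref{thm:main}. For the second assertion take $X=\ell_1$,
which satisfies $AG_2$ and so has property $Q$ by Theorem~\ref{thm:conc}.
\end{proof}

\begin{remark}[The abstract criterion]
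In \cite[Theorem~9.8]{S}, the bound $Q_Z\le(\alpha\sigma-1)^{-1}$ is deduced
from $AG_\alpha$ together with an asymptotic separation condition
$AS_\sigma$, where $\sigma\le1$ and $\alpha\sigma>1$. These hypotheses force
$\alpha>1$, and Theorem~\ref{thm:conc} gives
$Q_Z\le(\alpha-1)^{-1}\le(\alpha\sigma-1)^{-1}$ from $AG_\alpha$ alone. The
separation condition can therefore be dropped. Our argument does need
$\alpha>1$, and it says nothing about Bourgain--Pisier spaces with
$1/2\le\eta<1$.
\end{remark}

\end{document}
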